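\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LCP}{\mathit{LCP}}

\begin{document}

\title{Linear Time Integer Sorting for Word Size $\Omega(\log^2 n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of sorting $n$ integers of $w$ bits on a word RAM with word size $w$. Radix sort takes linear time when $w=O(\log n)$, and it is a long-standing question which other word sizes allow linear time. Andersson, Hagerup, Nilsson and Raman obtained linear expected time for $w\geq\log^{2+\varepsilon}n$ in 1995. Belazzougui, Brodal and Nielsen lowered the requirement to $w=\Omega(\log^2 n\log\log n)$ in 2014.

We show that $w=\Omega(\log^2 n)$ suffices. The main tool is a procedure that estimates the longest common prefixes among the keys without moving the keys. It works in rounds, and answers all queries of a round with short fingerprints in one scan. Over all rounds each key supplies only $O(\log n)$ bits. We also obtain priority queues with constant expected time per operation for these word sizes, and a tradeoff between word size and sorting time.
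\end{abstract}

\section{Introduction}

The input to the integer sorting problem is a list of $n$ \emph{keys}, each of which fills one $w$-bit machine word. The goal is to put them in order using the ordinary arithmetic and bitwise instructions, ideally in $O(n)$ time. The answer matters for many other problems. For example, sorting and priority queues have the same complexity per key~\cite{Tho07}, so a faster sorting algorithm speeds up Dijkstra's algorithm.

Radix sort is linear for $w=O(\log n)$, and the range reduction of Kirkpatrick and Reisch~\cite{KR84} extends it to longer keys at a logarithmic cost in $w/\log n$. Fredman and Willard~\cite{FW93} were the first to beat $n\log n$ for all word sizes. The best published bounds that hold for every $w$ are $O(n\log\log n)$ deterministic time, due to Han~\cite{Han04}, and $O(n\sqrt{\log\log n})$ expected time, due to Han and Thorup~\cite{HT02}. Very long words make the problem easy again, because many short numbers can be packed into a word and processed together. The signature sort of Andersson et al.~\cite{AHNR98} exploits this to run in linear expected time when $w\geq \log^{2+\varepsilon}n$. Belazzougui et al.~\cite{BBN14} improved the condition to $w=\Omega(\log^2n\log\log n)$. Their threshold has stood since 2014; see the recent discussion by Pant and Williams~\cite{PW26}. Li et al.~\cite{LLL26} have since obtained faster integer sorting in external memory, but that model counts block transfers and does not charge for computation.

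The two factors in the threshold have different origins. Sorting $n$ packed numbers of $O(\log n)$ bits takes $O((n\log^2n)/w)$ time, which is linear as soon as $w=\Omega(\log^2 n)$. The algorithm of~\cite{BBN14} performs $\Theta(\log\log n)$ such sorts, one for each step of a binary search for the places where the keys branch apart. The question we address is whether this search can be avoided, so that sorting whole words costs no more than a constant number of packed sorts.

\paragraph{Results}
We answer the question affirmatively. For every word size $w=\Omega(\log^2 n)$, we sort $n$ keys in $O(n)$ expected time and $O(n)$ words of space (Theorem~\ref{thm:sort}). The output is always correct. In Section~\ref{section:tradeoff} we derive the bound $O(n\log(2+\frac{\log^2 n}{w}))$ for every $w$, show that it holds with high probability, and obtain constant time priority queues for $w=\Omega(\log^2n)$. We do not settle the entire range of word sizes. Linear time remains open when $w$ is both $\omega(\log n)$ and $o(\log^2n)$.

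\paragraph{Techniques}
Our starting point is the sparse suffix sorting algorithm of Bille et al.~\cite{BGK12}. They advance all branches of a quicksort one level at a time, collect the longest common prefix (LCP) queries of a level into a batch, and answer the batch with fingerprints gathered in scans of the text. They do so to save space. We use the same organization to save time, since a scan of packed data costs $o(1)$ per key, while a random access costs a full unit.

Their batches are resolved by concurrent binary searches with fingerprints of $\Theta(\log n)$ bits, which here would bring back the factor $\log\log n$. We instead merge the LCP computation into the sorting. In every round, each group of keys is split by a short fingerprint of one symbol. A part that is much smaller than its group has made progress. A part that is not much smaller almost certainly consists mostly of keys that agree on this symbol, so it moves on to the next one. The queries and answers travel between the groups and the keys, in packed form, by replaying the permutations of earlier rounds. A few keys are misled by the short fingerprints, and we sort those separately.

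Several ingredients come from earlier work. The outer recursion is that of signature sort~\cite{AHNR98}. Progress measured by either prefix length or set size appears in multikey quicksort~\cite{BS97} and in predecessor search~\cite{BF02}. Running a sorting network on many packed lists at once is used in~\cite{BBN14}, and removing offending keys in pairs follows Cook and Kim~\cite{CK80}.

\section{Preliminaries}\label{section:prelim}
We work on a word RAM with $w\geq\log n$. Comparison, addition, subtraction, multiplication, shifts, bitwise Boolean operations and drawing a random word take constant time. Logarithms are to base $2$. To sort a list means to output its indices in nondecreasing order of value. Repeated values are allowed and count as separate keys. As usual, bit masks that depend only on $w$ and $\lceil\log n\rceil$ are taken as given. Those introduced in this paper can be computed in polylogarithmic time.

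\paragraph{Parameters}
We assume that $n$ exceeds a large constant. Let $L$ be the smallest power of two with $L^8\geq\log n+17$, and put
\[
\lambda=L^8,\qquad b=2L^7,\qquad \theta=2^{b/2},\qquad Q=2^{2b}.
\]
Then $\lambda=\Theta(\log n)$, $\theta^L=2^\lambda$ and $Q=n^{o(1)}$. For $w>\lambda^3$, signature sort already runs in linear expected time and linear space~\cite{AHNR98}. Words that are longer by a constant factor can be simulated with constant overhead. Hence, to handle all $w=\Omega(\log^2 n)$, we may assume until Section~\ref{section:tradeoff} that $w$ is a power of two with
\[
L^{16}=\lambda^2\leq w\leq\lambda^3=L^{24}.
\]
The letter $m$ denotes a power of two with $n\leq m\leq 2^{17}n$. Note that $m\leq 2^\lambda$ and $w\leq Q\leq m/w$.

\paragraph{Fingerprinting}
We use the multiplicative hashing of Dietzfelbinger et al.~\cite{DHKP97}. Let $1\leq t\leq s$, and let $a<2^s$ be a uniformly random odd number. The \emph{$t$-bit fingerprint} of an $s$-bit integer $z$ is $\lfloor(az\bmod 2^s)/2^{s-t}\rfloor$. Two distinct integers receive the same fingerprint with probability at most $2^{1-t}$.

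\paragraph{Packed Arrays}
A packed array consists of $m$ fields of $f$ bits, where $f$ is a power of two, stored $w/f$ to a word. The top bit of each field is kept free. We rely on the following standard operations; see for instance~\cite{AH97,AHNR98,Tho02}.
\begin{itemize}
\item In $O(1)$ time per word we can add, subtract, compare, mask and shift fieldwise, and select between two fields according to a comparison. We can also multiply all fields by one number if no field overflows, and move the array by one position.
\item In $O(\log w)$ time per word we can compute prefix maxima and suffix minima. We can also change the field width if the values fit, where the cost is per word of the wider array. Each of these takes $O(\log w)$ doubling steps made of masked shifts.
\item With $k=w/f$, a $k\times k$ matrix of fields held in $k$ words can be transposed in $O(k\log k)$ time, by recursively exchanging the off-diagonal quadrants.
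\end{itemize}
We use two widths. A \emph{narrow} array has fields of $8b$ bits. A \emph{wide} array has fields of $8L^{10}$ bits, and so it occupies $O(m/L^6)$ words. Since $\log w=O(\log L)$, any one of the above array operations on a wide array takes $O(m/L^5)$ time.

We divide the $m$ positions of an array into \emph{blocks} of $Q$ consecutive positions.

\begin{lemma}\label{lemma:blocks}
After $o(n)$ time preprocessing, we can sort every block of a narrow array in $O(m/L^2)$ total time.
\end{lemma}
\begin{proof}
There is a sorting network on $Q$ inputs with $O(Q\log Q)$ comparators, which can be constructed in time polynomial in $Q$~\cite{AKS83}. We construct it once.

Let $k=w/(8b)$, and process $k$ blocks at a time. For each $j$, the $j^{\text{th}}$ words of these blocks form a $k\times k$ matrix. Transposing all $Q/k$ matrices gives $Q$ words in which the $i^{\text{th}}$ field belongs to the $i^{\text{th}}$ block. Run the network on these words, using fieldwise minimum and maximum as the comparator, and transpose back. This takes $O(Q\log k+Q\log Q)=O(Qb)$ time for $kQ$ fields. The total is $O(mb^2/w)=O(m/L^2)$.
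\end{proof}

\section{Batch LCP Estimation}\label{section:batch}

\subsection{The Algorithm}
We are given $m$ keys of $\ell$ bits, where $\ell$ is a power of two with $\lambda<\ell\leq w$. We view a key as a string of $L$ \emph{chunks} of $g=\ell/L$ bits, the most significant chunk first. Let $\LCP(x,y)\in\{0,\dots,L\}$ be the number of leading chunks that $x$ and $y$ share. The algorithm outputs an arrangement $x_1,\dots,x_m$ of the keys and numbers $\delta_1,\dots,\delta_{m-1}\in\{0,\dots,L\}$. For $p<q$, its estimate of $\LCP(x_p,x_q)$ is
\[
D(p,q)=\min\{\delta_p,\dots,\delta_{q-1}\}.
\]
We first describe what is computed. Section~\ref{section:runtime} shows how to compute it in linear time.

\paragraph{Signatures}
As in~\cite{AHNR98}, we begin by replacing every chunk with a short \emph{symbol}. Let $\sigma=4\lambda$. If $g\leq L\sigma$, the symbol is the chunk itself. Otherwise it is the $\sigma$-bit fingerprint of the chunk, under one multiplier chosen for all chunks of all keys. The $L$ symbols of a key form its \emph{signature}. A symbol has at most $L\sigma$ bits, so a signature has at most $4L^{10}$ bits and fits in a wide field.

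We call the signatures \emph{faithful} if, for each $j$, keys with different $j^{\text{th}}$ chunks have different $j^{\text{th}}$ symbols. By the union bound, this fails with probability at most $L\binom m2 2^{1-\sigma}\leq L2^{-2\lambda}$.

\paragraph{Classes}
The algorithm maintains an arrangement of the keys in positions $1,\dots,m$, and a partition of the positions into intervals called \emph{classes}. We identify a class with the set of keys in it. A class $C$ has a \emph{depth} in $\{0,\dots,L\}$, which is the number of leading symbols that its keys are believed to share. Its \emph{level} is $\lceil\log_\theta|C|\rceil$, which also lies in $\{0,\dots,L\}$. Initially the keys are in input order, there is one class of depth $0$, and $\delta_p=L$ for all $p$. We then perform $2L$ rounds.

\paragraph{A Single Round}
Choose a fresh random $b$-bit fingerprint function $h$ on $L\sigma$-bit integers. Every class $C$, of depth $d$, is processed as follows.
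\begin{enumerate}
\item If $d<L$, the \emph{label} of a key in $C$ is $h$ applied to its $(d+1)^{\text{th}}$ symbol. If $d=L$, all labels in $C$ are $0$.
\item Sort $C$ stably by label within its interval. The maximal runs of equal labels are the \emph{children} of $C$, and they replace $C$ in the partition. Whenever positions $p$ and $p+1$ fall in different children of $C$, set $\delta_p=d$.
\item If $d<L$, every child with the same level as $C$ is \emph{promoted} to depth $d+1$. All other children have depth $d$.
\end{enumerate}
We regard a child as a new class even if it contains all keys of its parent. A class of depth $L$ is never split. Thus, at all times, $\delta_p<L$ exactly when $p$ and $p+1$ lie in different classes. The output is the arrangement and the numbers $\delta_p$ after the last round.

\subsection{Correctness}
Lemma~\ref{lemma:upper} shows that the estimates are never too small. Lemmas~\ref{lemma:exact} and~\ref{lemma:bad} show that they are exact outside a small set of keys.

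\begin{lemma}\label{lemma:upper}
Let $p<q$, and let $d$ be the depth of the last class that contains both $x_p$ and $x_q$. Then $\LCP(x_p,x_q)\leq d=D(p,q)$.
\end{lemma}
\begin{proof}
Follow the classes containing one key. While the depth is below $L$, every round increases the depth or decreases the level. The level never increases, so it decreases at most $L$ times. Hence every final class has depth $L$. If $x_p$ and $x_q$ share a final class, then $d=L$ and $\delta_p=\dots=\delta_{q-1}=L$, as required.

Otherwise, let $C$ be the last class containing both keys. When $C$ is processed they get different labels. Therefore $d<L$ and their $(d+1)^{\text{th}}$ chunks differ, which gives $\LCP(x_p,x_q)\leq d$. A key never leaves the interval of a class that has contained it, so the positions $p,\dots,q$ all lie in the interval of $C$. Thus $\delta_p,\dots,\delta_{q-1}$ all equal $L$ before $C$ is processed, and processing $C$ sets at least one of them to $d$. Later rounds only set the remaining ones to depths of descendants of $C$, which are at least $d$. Hence $D(p,q)=d$.
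\end{proof}

If the signatures are not faithful, we call every key \emph{bad}. If they are faithful, a key $x$ is \emph{bad} if it belongs to some child that is promoted to a depth $j$, and at least half of the keys in this child differ from $x$ in the $j^{\text{th}}$ symbol. The algorithm does not need to know which keys are bad.

\begin{lemma}\label{lemma:exact}
If $p<q$ and neither $x_p$ nor $x_q$ is bad, then $\LCP(x_p,x_q)=D(p,q)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:upper}, both keys belong to a class of depth $D(p,q)$. Let $1\leq j\leq D(p,q)$. This class or one of its ancestors, say $C'$, was promoted to depth $j$. More than half of the keys in $C'$ have the same $j^{\text{th}}$ symbol as $x_p$, and more than half have the same $j^{\text{th}}$ symbol as $x_q$. The two symbols are therefore equal. The signatures are faithful, so the $j^{\text{th}}$ chunks are equal too. Hence $\LCP(x_p,x_q)\geq D(p,q)$, and Lemma~\ref{lemma:upper} gives equality.
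\end{proof}

\begin{lemma}\label{lemma:bad}
The expected number of bad keys is $O(m/\lambda)$.
\end{lemma}
\begin{proof}
Fix faithful signatures, a key $x$ and a round, and condition on all earlier rounds. This determines the class $C$ containing $x$, its depth $d$ and its level $e$. If $d=L$, no child of $C$ is promoted, so assume $d<L$. Let $Y$ be the number of keys in $C$ that differ from $x$ in the $(d+1)^{\text{th}}$ symbol but get the same label as $x$. Since $h$ is fresh,
\[
\mathbb E[Y]\leq 2^{1-b}|C|=2|C|/\theta^2 .
\]
Suppose that this round makes $x$ bad, and let $C'$ be the child containing $x$. Then $C'$ has level $e$, so $|C'|>\theta^{e-1}\geq|C|/\theta$. It follows that $Y\geq|C'|/2>|C|/(2\theta)$. By Markov's inequality this has probability at most $4/\theta$.

Summing over the $2L$ rounds, and adding the probability of unfaithful signatures, $x$ is bad with probability at most $8L/\theta+L2^{-2\lambda}$. As $\theta=2^{L^7}$, this is $O(1/\lambda)$.
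\end{proof}

\subsection{Runtime}\label{section:runtime}
There are $2L$ rounds, so a round may spend only $O(1/L)$ time per key. We therefore never rearrange the keys or their signatures during the rounds. Let $\pi_r$ be the permutation of the positions performed in round $r$. We represent the current arrangement by the list $\pi_1,\pi_2,\dots$, using the following lemma.

\begin{lemma}\label{lemma:replay}
Suppose we have wide arrays that give, for every position just before the sorting step of round $r$, its label and the first position of its class. In $O(m/L^2)$ time and space we can build a representation of $\pi_r$. With it, $\pi_r$ or $\pi_r^{-1}$ can be applied to any narrow array of $b$-bit values in $O(m/L^2)$ time.
\end{lemma}
\begin{proof}
We write $\pi_r$ as a permutation within blocks, followed by the relocation of a small number of intervals.

Consider a position $p$ whose block starts at $p_0$ and whose class starts at $s$. Define
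\[
\kappa(p)=\bigl(\max\{s-p_0,0\},\ \text{the label at }p,\ p-p_0\bigr),
\]
a number of $2b+b+2b$ bits. The narrow array $\kappa$ is computed with $O(1)$ operations on wide arrays. Within a block, the first component is constant on each class and increases from one class to the next. So sorting every block by $\kappa$ performs a permutation $\tau$ that stably sorts, by label, each intersection of a class with a block. After this sort, the third components give for every position the offset from which it came. We store $\kappa$ and this array of offsets. To apply $\tau$ to an array of values, append each value to the corresponding field of $\kappa$ as its lowest $b$ bits and sort the blocks. To apply $\tau^{-1}$, do the same with the array of offsets. Both take $O(m/L^2)$ time by Lemma~\ref{lemma:blocks}.

After $\tau$, take the first and the last class that meet a block, and cut their intersections with the block into maximal runs of equal labels. Call these runs \emph{pieces}. There are at most $2^{b+1}$ pieces per block, and at most $2m/2^b$ in total. We find them by binary searches in the sorted blocks. A class that meets several blocks is first or last in each of them, so it is the union of its pieces. A class inside one block is either the union of its pieces, or has no pieces and is already sorted.

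Now sort the pieces by class, then by label, then by block. Lay out the pieces of each class in this order, starting from the first position of the class, and record the source, destination and length of each piece. Moving the pieces to their destinations completes the stable sort of every class. Finding and sorting the pieces takes $O(m\lambda/2^b)=O(m/L^2)$ time.

To perform the moves on a narrow array, duplicate the array, and copy each piece from the original to its destination in the duplicate. A piece of length $z$ costs $O(1+zb/w)$ time, for a total of $O(m/2^b+mb/w)=O(m/L^2)$. The moves are undone by exchanging sources and destinations.
\end{proof}

\paragraph{Computing the Signatures}
Only the case $g>L\sigma$ needs work. Separate the odd and the even chunks of a key by masking and shifting, so that each chunk has $g$ zero bits above it. Two multiplications and some masking then give all $L$ fingerprints, placed at bit offsets $jg$ for $0\leq j<L$. Multiply the result by $\sum_{i=0}^{L-1}2^{(L-1-i)(g-\sigma)}$. The $i^{\text{th}}$ copy of the $j^{\text{th}}$ fingerprint lands at offset
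\[
(L-1)(g-\sigma)+(j-i)g+i\sigma .
\]
These copies are disjoint because $L\sigma<g$. Those with $i=j$ are adjacent and lie within the lowest $\ell$ bits, so a shift and a mask extract the signature. In $O(m)$ time we thus obtain a wide array of all signatures in input order. In the same time we fill a wide array with the numbers $1,\dots,m$.

\paragraph{Executing a Round}
We keep four more wide arrays, indexed by position. They hold $\delta_p$, and the depth, the level and the first position of the class containing $p$. Round $r$ is carried out in four steps.
\begin{enumerate}
\item \emph{Send the queries.} Make a narrow copy of the depth array, apply $\pi_{r-1}^{-1},\dots,\pi_1^{-1}$ to it, and widen the result. The depth of the class of every key is now aligned with its signature.
\item \emph{Answer the batch.} Scan the signatures. For each word and each $d=0,\dots,L-1$, select the $(d+1)^{\text{th}}$ symbol in those fields whose depth is $d$. Fields of depth $L$ get the value $0$. One multiplication, a shift and a mask then compute all labels of the word. No field overflows, since a product has at most $2L\sigma=8L^9$ bits.
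\item \emph{Return the answers.} Make the labels narrow and apply $\pi_1,\dots,\pi_{r-1}$. Build $\pi_r$ by Lemma~\ref{lemma:replay}, and apply it to the labels as well. The depth, level and first position are constant on each class, so $\pi_r$ does not change those arrays.
\item \emph{Update the classes.} Wherever $\delta_p=L$ and the labels at $p$ and $p+1$ differ, set $\delta_p$ to the depth at $p$. A prefix maximum and a suffix minimum over the class boundaries give every position the two ends of its new class, and hence the size of that class. The new level is the number of $e\in\{0,\dots,L-1\}$ for which the size exceeds $\theta^e$. Increment the depth wherever it is below $L$ and the level is unchanged.
\end{enumerate}
A round makes $O(L)$ uses of Lemma~\ref{lemma:replay} and $O(L)$ operations on wide arrays. It therefore takes $O(m/L)$ time, and all rounds together take $O(m)$ time.

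It remains to make the final arrangement explicit. Number the keys from $0$ in input order, and cut these $\lambda$-bit numbers into $\lambda/b=L/2$ slices of $b$ bits. Apply $\pi_1,\dots,\pi_{2L}$ to each of the $L/2$ arrays of slices, and put the slices together again. This takes $L^2$ applications of a permutation and $O(L)$ operations on wide arrays. Finally, unpack the resulting indices and the numbers $\delta_p$. All of this costs $O(m)$ time. We have proved the following.

\begin{theorem}\label{thm:batch}
In $O(m)$ time and space we can compute an arrangement $x_1,\dots,x_m$ of the keys and numbers $\delta_1,\dots,\delta_{m-1}$ such that $\LCP(x_p,x_q)\leq D(p,q)$ for all $p<q$. Equality holds whenever both keys lie outside a set of expected size $O(m/\lambda)$.
\end{theorem}

\section{Sorting the Keys}\label{section:sorting}
We now reduce the sorting of $m$ keys of $\ell$ bits to the sorting of $2m$ keys of $\ell/L$ bits. The reduction applies Theorem~\ref{thm:batch} and continues in two stages. The first stage sets aside a few keys, so that all estimates among the others are exact. The second stage builds the compacted trie of the remaining keys and orders its edges recursively.

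\subsection{Stage 1: Discarding Keys}
Scan the positions $q=1,\dots,m$ while maintaining a stack of positions. If the stack is empty, push $q$. Otherwise let $p$ be the top of the stack, and test whether $x_p$ and $x_q$ agree on their first $D(p,q)$ chunks. If they do, push $q$. If they do not, pop $p$ and \emph{discard} both $x_p$ and $x_q$.

The test takes constant time once $\mu=D(p,q)$ is known. To maintain $\mu$, we store with every stack entry, except the bottom one, its estimate with the entry beneath it. After a push, the next value of $\mu$ is $\delta_q$. After a pop that leaves the stack nonempty, it is the minimum of $\mu$, $\delta_q$ and the estimate stored with the popped entry. The scan thus takes $O(m)$ time.

\begin{lemma}\label{lemma:discard}
The expected number of discarded keys is $O(m/\lambda)$. If $y_1,\dots,y_t$ are the keys left on the stack, from bottom to top, and $\nu_i$ is the stored estimate for $y_i$ and $y_{i+1}$, then
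\[
\LCP(y_i,y_j)=\min\{\nu_i,\dots,\nu_{j-1}\}\qquad\text{for all }i<j.
\]
\end{lemma}
\begin{proof}
The discarded pairs are disjoint. The estimate of each such pair is not exact, so the pair contains a key from the exceptional set of Theorem~\ref{thm:batch}. This proves the first claim.

Consecutive keys on the stack have passed the test, so $\LCP(y_i,y_{i+1})\geq\nu_i$. Hence $\LCP(y_i,y_j)\geq\min\{\nu_i,\dots,\nu_{j-1}\}$. This minimum is exactly the estimate for $y_i$ and $y_j$, which by Theorem~\ref{thm:batch} is also an upper bound.
\end{proof}

\subsection{Stage 2: Building and Traversing the Trie}
We construct the compacted trie of $y_1,\dots,y_t$, viewed as strings of chunks, with the children of each node in arbitrary order. This is the usual construction from an LCP array, also used in~\cite{BGK12}. Insert the keys in order. By Lemma~\ref{lemma:discard}, no earlier key shares a longer prefix with $y_{i+1}$ than $y_i$ does. So $y_{i+1}$ leaves the current trie on the path to $y_i$, after exactly $\nu_i$ chunks. Walk up from the leaf of $y_i$ to that point, create a node there if there is none, and attach a new leaf. If $\nu_i=L$, simply add $y_{i+1}$ to the leaf of $y_i$. A node that is passed on the way up is never visited again, so the construction takes $O(m)$ time. Every node records its distance from the root in chunks, and one key below it.

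The trie has fewer than $2m$ edges, and we can read off the first chunk of any edge in constant time. Pad the list of these chunks with dummies to length $2m$ and sort it recursively. Then go through the edges in sorted order, and append each one to the list of outgoing edges of its upper endpoint. Edges leaving the same node begin with different chunks, so the trie is now ordered, and a depth-first traversal lists $y_1,\dots,y_t$ in sorted order. Finally, sort the discarded keys by mergesort and merge the two lists.

The result is correct for every outcome of the random choices. Mergesort spends $O(\lambda)$ time per discarded key, which is $O(m)$ in expectation by Lemma~\ref{lemma:discard}. If $T(m,\ell)$ is the largest expected time over all inputs of $m$ keys of $\ell$ bits, then
\[
T(m,\ell)\leq T(2m,\ell/L)+O(m)\qquad\text{for }\ell>\lambda .
\]
For $\ell\leq\lambda=O(\log n)$ we use radix sort, which takes $O(m)$ time. We start with $\ell=w\leq L^{24}$, and pad the input so that $m$ is a power of two with $n\leq m<2n$. After at most $16$ reductions we have $\ell\leq L^8=\lambda$. Throughout, $m\leq 2^{17}n$, as assumed in Section~\ref{section:prelim}. Each level of the recursion uses $O(n)$ expected time and $O(n)$ space. Together with signature sort for $w>\lambda^3$, this gives our main result.

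\begin{theorem}\label{thm:sort}
For every constant $c>0$ there is a Las Vegas algorithm that, on a word RAM with word size $w\geq c\log^2n$, sorts $n$ integers of $w$ bits in $O(n)$ expected time using $O(n)$ words of space.
\end{theorem}

\section{Tradeoffs and Consequences}\label{section:tradeoff}
Shorter words can be handled by first breaking the input into smaller sets. Han and Thorup~\cite{HT02} prove the following splitting theorem. In deterministic linear time and space, a list of $z$ keys can be partitioned into a sequence of groups, such that all keys of a group precede all keys of later groups, and each group has at most $\sqrt z$ keys or consists of equal keys.

\begin{theorem}\label{thm:tradeoff}
For every $w\geq\log n$, we can sort $n$ integers of $w$ bits in time
\[
O\!\left(n\log\Bigl(2+\frac{\log^2n}{w}\Bigr)\right),
\]
both in expectation and with probability at least $1-\exp(-\Omega(\sqrt n/\log^2n))$.
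\end{theorem}
\begin{proof}
Let $j$ be the smallest positive integer with $2^j\geq(\log n)/\sqrt w$. Apply the splitting theorem recursively to depth $j$, in $O(jn)$ time, which is within the claimed bound. Each remaining group with at least two distinct keys has size $n_i\leq n^{2^{-j}}$. Hence $n_i\leq\sqrt n$ and $\log^2n_i\leq w$.

Sort these groups by Theorem~\ref{thm:sort}, with independent random choices. For each group, interleave the algorithm with mergesort and stop when either finishes. The running times of the groups are independent. That of group $i$ has expectation $O(n_i)$ and is always $O(n_i\log n)$. Since $\sum_i(n_i\log n)^2\leq n^{3/2}\log^2n$, Hoeffding's inequality shows that their sum exceeds its expectation by more than $n$ with probability $\exp(-\Omega(\sqrt n/\log^2n))$.
\end{proof}

In particular, for $w=\Omega(\log^2n)$ the running time is linear with high probability. The same argument applied to the algorithm of~\cite{BBN14} gives $O(n\log(2+(\log^2n\log\log n)/w))$, which is $O(n\log\log\log n)$ at $w=\log^2n$. The improvement thus concerns word sizes near $\log^2 n$, and it does not lower the bound $O(n\sqrt{\log\log n})$ for the worst word size.

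Finally, Thorup~\cite{Tho07} shows that if up to $n$ keys can be sorted in $S(n)$ time per key, then there is a priority queue for $n$ keys that finds the minimum in constant time and supports insertions and deletions in $O(S(n))$ time. An expected bound for sorting gives an expected bound for the queue. By Theorem~\ref{thm:sort}, all operations take constant expected time when $w=\Omega(\log^2n)$. For these word sizes, Dijkstra's algorithm therefore runs in linear expected time on directed graphs with $n$ vertices and nonnegative integer weights, provided that the distances fit in a word.

\end{document}
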